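\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheoremstyle{runin}
{0.5\baselineskip}{0.5\baselineskip}{\normalfont}{}
{\itshape}{}{0.5em}
{\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}---}
\theoremstyle{runin}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of the Fractional Hall Index of Laughlin States on Any Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bachmann, Schraven, Shapiro and Warzel showed that, on a sufficiently thin cylinder, the Laughlin state at filling $1/q$ returns to its selection sector exactly after multiples of $q$ flux insertions, and that $q$ insertions have many-body index one. We give a short, self-contained proof. It works for every radius and includes the existence and purity of the half-infinite state. The only estimate is a Gaussian integral, which shows that the wavefunction factorizes exactly between two unit cells with probability bounded away from zero. Neither a matrix product expansion nor a clustering bound is needed.
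\end{abstract}

\maketitle

Threading magnetic flux through a quantum Hall cylinder pushes charge along its axis. Laughlin~\cite{Laughlin81} identified the Hall conductance with the output of this pump: in units $e=\hbar=1$,
\begin{equation}\label{eq:pump}
2\pi\sigma_{\rm H}=\text{charge pumped per flux quantum}.
\end{equation}
For his wavefunction at filling $1/q$~\cite{Laughlin83}, the pump should complete a cycle only after $q$ flux quanta, having moved one electron~\cite{TaoWu}. Bachmann, Schraven, Shapiro and Warzel~\cite{BSSW} proved this on thin cylinders, in terms of the index of a pair of pure states~\cite{BST}. Their argument draws three results from the infinite matrix product analysis of Ref.~\cite{SW}: approximate factorization, exponential clustering, and the asymptotics of the norms. Purity of the limiting state is a further quoted input. Earlier, Jansen, Lieb and Seiler~\cite{JLS} had found a renewal process in the Laughlin state and used it to construct the bulk limit on thin cylinders. Jansen~\cite{Jansen} extended the construction to all radii by Coulomb gas methods~\cite{AJJ}, and showed that the $q$ translates of the bulk state are disjoint.

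In this Letter, we prove both theorems of Ref.~\cite{BSSW} without any of these inputs, and for all radii. We do not try to show that the wavefunction is close to a product across a cut. It is enough that it contains a product with weight bounded below. This forces the half-infinite state to exist and to be pure. Inserting $q$ flux quanta then amounts to applying one annihilation operator, so the index is one, and integrality of the index excludes a shorter cycle. Beyond textbook facts about $C^*$-algebras, everything we use is proved below.

\paragraph{The many-body index.}
Let $\caA$ be the CAR algebra generated by $c_j$, $j\in\bbZ$, with $n_j=c_j^*c_j$ and gauge action $\rho_\phi(c_j)=\ep{-\iu\phi}c_j$. We write $\Omega$ for the GNS vector of a state and omit the representation from the notation. A state $\omega$ is pure if and only if every positive functional $\eta\leq\omega$ is a multiple of $\omega$, or equivalently if and only if its GNS representation is irreducible. In that case Kadison's transitivity theorem applies: on a given finite-dimensional subspace, any unitary (respectively, bounded self-adjoint) operator agrees with a unitary (respectively, self-adjoint) element of $\caA$~\cite[Sec.~10.2]{KR}.

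Pure states $\omega_1,\omega_2$ share a \emph{selection sector} if $\omega_2=\omega_1(U^*\cdot U)$ for a unitary $U\in\caA$. Suppose that both are also gauge invariant. On the GNS space of $\omega_1$, the maps $A\Omega\mapsto\rho_\phi(A)\Omega$ form a continuous, $2\pi$-periodic unitary group. By irreducibility, $\omega_2$ determines the vector $U\Omega$ up to a phase. Since $\rho_\phi(U)\Omega$ represents $\omega_2\circ\rho_{-\phi}=\omega_2$,
\begin{equation}\label{eq:charge}
\rho_\phi(U)\Omega=\ep{-\iu\nu\phi}\,U\Omega
\end{equation}
for an integer $\nu$ that does not depend on $U$. This integer is the index of Bachmann, Shapiro and Tauber~\cite{BST},
\begin{equation}\label{eq:index}
\ind(\omega_1,\omega_2)
=\iu\frac{\dd}{\dd\phi}\,\omega_1\bigl(U^*\rho_\phi(U)\bigr)\Big|_{\phi=0}=\nu .
\end{equation}
It satisfies
\begin{align}
\ind(\omega_1,\omega_3)&=\ind(\omega_1,\omega_2)+\ind(\omega_2,\omega_3),\label{eq:add}\\
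\ind(\omega_1,\omega_2)&=\ind(\omega_1\circ\beta,\omega_2\circ\beta)\label{eq:inv}
\end{align}
for automorphisms $\beta$ commuting with $\rho_\phi$. Indeed, if $\omega_3=\omega_2(V^*\cdot V)$, then \eqref{eq:charge} gives $\omega_1((VU)^*\rho_\phi(VU))=\ep{-\iu\nu\phi}\omega_2(V^*\rho_\phi(V))$, which is \eqref{eq:add}. For \eqref{eq:inv}, replace $U$ by $\beta^{-1}(U)$.

\paragraph{Flux insertion in the Laughlin state.}
Fix an odd positive integer $q$ and a cylinder of radius $1/\gamma$, in units of the magnetic length. With axial coordinate $x$ and angle $\theta$, put
\[
Z=\ep{\gamma x+\iu\theta},\qquad
\dd\mu=\frac{\ep{-x^2}\dd x}{\sqrt\pi}\,\frac{\dd\theta}{2\pi}.
\]
The lowest Landau level orbitals $\ep{-\gamma^2j^2/2}Z^j$ are orthonormal in $L^2(\mu)$, and $c_j^*$ creates the $j$th one. To an antisymmetric polynomial $F=\sum_m a(m)Z_1^{m_1}\cdots Z_N^{m_N}$ we associate the Fock vector
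\begin{equation}\label{eq:fock}
\sum_{m_1<\dots<m_N}a(m)\,\ep{\gamma^2|m|^2/2}\,\Phi_m ,
\end{equation}
where $\Phi_m=c_{m_1}^*\cdots c_{m_N}^*|0\rangle$ and $|m|^2=\sum_j m_j^2$. Its squared norm is $\frac1{N!}\int|F|^2$. All integrals over particle positions are taken with respect to $\mu^{\otimes N}$.

Let $\Delta_N=\prod_{i<j}(Z_j-Z_i)$. The Laughlin vector $\Psi_N$ corresponds to $\Delta_N^q$, and $\av{\cdot}_N$ denotes its normalized expectation. As in Ref.~\cite{BSSW}, inserting $k$ flux quanta means multiplying the polynomial by $(Z_1\cdots Z_N)^k$. We call the resulting vector $\Psi_N^{(k)}$. Since $\Delta_N^q$ is homogeneous, \eqref{eq:fock} shows that $\Psi_N^{(k)}$ is a multiple of $\Psi_N$ shifted by $k$ orbitals. Its state is therefore $\av{\tau^k(\cdot)}_N$, where $\tau(c_j)=c_{j-1}$.

Lemma~\ref{lem:pure} below shows that
\[
\omega_q=\lim_{N\to\infty}\av{\cdot}_N
\]
exists and is pure. It is gauge invariant because each $\Psi_N$ has a definite particle number.

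\begin{theorem}\label{thm:sectors}
For every $\gamma>0$ and $k\in\bbZ$, the state $\omega_q\circ\tau^k$ is in the selection sector of $\omega_q$ exactly when $q$ divides~$k$.
\end{theorem}

One cycle of the pump thus takes $q$ flux quanta. Ref.~\cite{BSSW} expresses the charge it moves in two ways: by \eqref{eq:index}, and by the expectations of $Q_L=\sum_{|j|\leq L}n_j$. We evaluate both.

\begin{theorem}\label{thm:hall}
For every $\gamma>0$,
\begin{gather}
\ind(\omega_q,\omega_q\circ\tau^q)=1,\label{eq:one}\\
\lim_{L\to\infty}\bigl[\omega_q(Q_L)-\omega_q(\tau^q(Q_L))\bigr]=1.\label{eq:count}
\end{gather}
Hence $2\pi\sigma_{\rm H}(\omega_q)=1/q$ in the sense of \eqref{eq:pump}.
\end{theorem}

For large $\gamma$, these are Theorems~1 and~2 of Ref.~\cite{BSSW}. We prove them after establishing three properties of the wavefunction. No Hamiltonian enters. By comparison, quantization theorems such as~\cite{BBDF,Drouot} assume a spectral gap, and Ref.~\cite{LNSWY} uses gap stability to connect the $q=3$ Laughlin states on a thin torus to product states.

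\paragraph{Stability of the conductance.}
By \eqref{eq:inv}, the index \eqref{eq:one} is unchanged if $\omega_q$ is composed with an automorphism that commutes with $\rho_\phi$ and $\tau$. It is also unchanged if $\omega_q$ is replaced by any gauge-invariant state $\omega'$ in its sector. Indeed, by \eqref{eq:add} the change is $\ind(\omega',\omega_q)+\ind(\omega_q\circ\tau^q,\omega'\circ\tau^q)$, and these terms cancel by \eqref{eq:inv}. These consequences, noted in Ref.~\cite{BSSW} for thin cylinders, now hold at every radius.

\paragraph{Exact cuts and their consequences.}
For $M\geq1$, let $\caA_M$ be the algebra generated by $c_0,\dots,c_{qM-1}$. It is the full matrix algebra on the Fock space of these orbitals, which contains $\Psi_M$. Let $P_M\in\caA_M$ be the rank-one projection onto $\Psi_M$, so that
\begin{equation}\label{eq:rankone}
P_MAP_M=\av{A}_M\,P_M\qquad(A\in\caA_M).
\end{equation}
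We also use the dipole moment relative to the pattern with every $q$th orbital filled,
\[
D_M=\sum_{j=0}^{qM-1}\bigl(qM-\tfrac12-j\bigr)\bigl(\mathbf 1_{q\mid j}-n_j\bigr).
\]
The vector $\Psi_M$ has the same particle number and the same momentum $\sum_j jn_j$ as this pattern, so $D_MP_M=0$. We write $\odot$ for the concatenation of occupation states.

The first property restates the dominance and product rules for powers of the Vandermonde determinant~\cite{FGIL,JLS}.

\begin{lemma}\label{lem:cut}
For $1\leq M<N$,
\[
P_M\Psi_N=\Psi_M\odot\Psi_{N-M}^{(qM)},
\]
and $(1-P_M)\Psi_N$ is a combination of occupation states with $D_M>0$.
\end{lemma}

\begin{proof}
Split the variables after the $M$th:
\begin{gather}
\Delta_N^q=F\prod_{i\leq M<j}(1-Z_i/Z_j)^q,\label{eq:split}\\
F=\Delta_M^q(Z_1,\dots,Z_M)\,\Delta_{N-M}^q(Z_{M+1},\dots,Z_N)\prod_{j>M}Z_j^{qM}.\notag
\end{gather}
Put $\lambda_j=q(j-1)$ and $h_l(m)=\sum_{j\leq l}(m_j-\lambda_j)$. Every monomial of $F$ has $h_M=0$, and every factor $Z_i/Z_j$ in \eqref{eq:split} raises $h_M$. Hence all monomials of $\Delta_N^q$ have $h_M\geq0$, and those with $h_M=0$ sum to $F$. As $M$ is arbitrary and $h_0=h_N=0$, we have $h_l\geq0$ for all $l$. In a monomial of $F$, the first $M$ exponents are below $qM$ and the others are at least $qM$. By \eqref{eq:fock}, the terms of $\Psi_N$ with $h_M=0$ therefore sum to $\Psi_M\odot\Psi_{N-M}^{(qM)}$, which $P_M$ fixes.

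Let $\Phi_m$ be any other term, with $l$ particles to the left of $t=qM-\frac12$. Its dipole moment is
\[
D_M=\Bigl[\sum_{j\leq M}(t-\lambda_j)-\sum_{j\leq l}(t-\lambda_j)\Bigr]+h_l .
\]
If $l\neq M$, the bracket is positive because $\lambda_M<t<\lambda_{M+1}$. If $l=M$, then $h_l>0$. In both cases $D_M>0$, and so $P_M\Phi_m=0$.
\end{proof}

The second property is our only estimate. It can be deduced from Jansen's theorem that the renewal process has finite mean~\cite{Jansen}, and the exponential decay of the cross terms in \eqref{eq:split} also underlies Refs.~\cite{AJJ,Jansen}. We obtain it directly from the Pauli principle and the fact that integrating out the angles leaves a mixture of independent variables. The latter device is due to Kostlan~\cite{Kostlan}; see Ref.~\cite{Dubach} for higher powers of $\Delta_N$.

\begin{lemma}\label{lem:bound}
There is $K=K(q,\gamma)<\infty$ such that $\av{P_M}_N\geq1/K$ for all $1\leq M<N$.
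\end{lemma}

\begin{proof}
By symmetry, $\int|\Delta_N|^{2q}=N!\,\|\Psi_N\|^2$ is $\binom NM$ times the integral over the region where $x_i<x_j$ for all $i\leq M<j$. In that region $|1-Z_i/Z_j|\leq\exp(\ep{-\gamma|x_i-x_j|})$. Moreover, $\int|F|^2=M!\,(N-M)!\,\|P_M\Psi_N\|^2$. Using \eqref{eq:split} and then dropping the restriction to the region, we get
\begin{equation}\label{eq:ratio}
\frac1{\av{P_M}_N}\leq
\frac{\int|F|^2\exp\bigl(2q\sum_{i\leq M<j}\ep{-\gamma|x_i-x_j|}\bigr)}{\int|F|^2}.
\end{equation}

The exponential does not depend on the angles, so the angular integrals remove all cross terms between different monomials of $F$. The monomial with exponents $m$ leaves a weight proportional to $\prod_j\ep{-(x_j-\gamma m_j)^2}\dd x_j$. The right side of \eqref{eq:ratio} is thus a convex combination of expectations over independent Gaussians centered at the points $\gamma m_j$.

In each such monomial the integers $m_j-qM$ are negative exactly for $j\leq M$, and by antisymmetry they are distinct. Use them to label the particles, and add an independent Gaussian particle for every unused integer. This can only increase the sum in \eqref{eq:ratio}. Hence $1/\av{P_M}_N\leq K:=\bbE\,\ep{2qS}$, where
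\[
S=\sum_{i<0\leq j}\ep{-\gamma|\gamma(j-i)+\xi_j-\xi_i|}
\]
and the $\xi_l$, $l\in\bbZ$, are independent centered Gaussians of variance $\frac12$.

It remains to see that $K$ is finite. Put $X_l=4|\xi_l|/\gamma$. A pair with $j-i\geq\max(X_i,X_j)$ contributes at most $\ep{-\gamma^2(j-i)/2}$, so these pairs sum to at most $S_0=\sum_{d\geq1}d\,\ep{-\gamma^2d/2}$. Any other pair contributes at most $1$ and has an endpoint $l$ with $X_l>j-i\geq|l|$. A given $l$ plays this role for at most $X_l$ pairs. Thus $S\leq S_0+\sum_lX_l\mathbf 1_{X_l>|l|}$, and by independence
\begin{align*}
K&\leq\ep{2qS_0}\prod_{l\in\bbZ}\Bigl(1+\bbE\bigl[\ep{2qX_0}\mathbf 1_{X_0>|l|}\bigr]\Bigr)\\
&\leq\exp\Bigl(2qS_0+\bbE\bigl[(2X_0+1)\ep{2qX_0}\bigr]\Bigr)<\infty.\qedhere
\end{align*}
\end{proof}

The third property follows from the first two, however large $K$ may be.

\begin{lemma}\label{lem:pure}
The states $\av{\cdot}_N$ converge weak-$*$ to a pure state $\omega_q$.
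\end{lemma}

\begin{proof}
The orbitals $j<0$ are empty. By the Cauchy--Schwarz inequality, a positive functional that vanishes on $n_j$ vanishes on every normal-ordered monomial involving orbital $j$. It is therefore enough to prove convergence and purity on the closure of $\bigcup_M\caA_M$, and we work on this algebra.

Let $\omega$ be a weak-$*$ limit point, and let $0\leq\eta\leq\omega$. Let $A\in\caA_M$ be a monomial in the $c_j$ and $c_j^*$. Then $[D_M,A]=\delta_M(A)A$ for a real number $\delta_M(A)=-\delta_M(A^*)$. We claim that
\begin{equation}\label{eq:key}
\eta(AP_M)=\av{A}_M\,\eta(P_M)\qquad\text{if }\delta_M(A)\leq0 .
\end{equation}
Let $R_M$ be the projection onto $D_M>0$. By Lemma~\ref{lem:cut}, $\omega$ vanishes on the projection $1-P_M-R_M$, and hence so does $\eta$. Thus $\eta(AP_M)=\eta((P_M+R_M)AP_M)$. But $R_MAP_M=0$, since $A$ does not raise $D_M$. Now \eqref{eq:rankone} gives \eqref{eq:key}.

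For $\omega$ itself the sign condition is unnecessary:
\begin{equation}\label{eq:keyomega}
\omega(AP_M)=\av{A}_M\,\omega(P_M)\qquad(A\in\caA_M).
\end{equation}
Indeed, a monomial with $\delta_M(A)\neq0$ changes the particle number or the momentum, both of which $P_M$ conserves. For such a monomial $\av{AP_M}_N=0=\av{A}_M$.

\emph{Purity.} Let $M\to\infty$ along a sequence for which $\av{\cdot}_M\to\omega$ and $\omega(P_M)\to p$. By Lemma~\ref{lem:bound}, $p\geq1/K$. In the GNS space of $\omega$, \eqref{eq:keyomega} says that the bounded sequence $P_M\Omega$ converges weakly to $p\,\Omega$. Since $|\eta(B)|^2\leq\eta(1)\,\omega(B^*B)$, there is a vector $\zeta$ with $\eta(B)=\langle\zeta,B\Omega\rangle$ for all $B$. Hence
\[
\eta(AP_M)\to p\,\eta(A),\qquad\eta(P_M)\to p\,\eta(1).
\]
Fix a monomial $A$. After replacing it by $A^*$ if necessary, $\delta_M(A)\leq0$ for infinitely many $M$ in the sequence. The limit of \eqref{eq:key} then reads $p\,\eta(A)=p\,\eta(1)\,\omega(A)$, and complex conjugation gives the same identity for $A^*$. So $\eta=\eta(1)\,\omega$, and $\omega$ is pure.

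\emph{Convergence.} For $0\leq A\in\caA_M$, \eqref{eq:rankone} and \eqref{eq:keyomega} give
\[
0\leq\omega\bigl((1-P_M)A(1-P_M)\bigr)=\omega(A)-\av{A}_M\,\omega(P_M).
\]
Thus $\av{A}_M\leq K\omega(A)$. Every limit point $\omega'$ therefore satisfies $\omega'\leq K\omega$, and by purity $\omega'=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sectors} and of \eqref{eq:one}]
We start from an identity of Ref.~\cite{BSSW}. Setting $Z_1=0$ in $\Delta_N^q$ shows that $c_0\Psi_N=\Psi_{N-1}^{(q)}$. Hence $\av{c_0^*Bc_0}_N=\av{n_0}_N\av{\tau^q(B)}_{N-1}$, and in the limit
\[
\omega_q(c_0^*Bc_0)=r\,\omega_q(\tau^q(B)),\qquad r=\omega_q(n_0).
\]
Since $n_0\geq P_1$, Lemma~\ref{lem:bound} gives $r\geq1/K$. So $\omega_q\circ\tau^q$ is represented by the unit vector $\Omega'=r^{-1/2}c_0\Omega$ in the irreducible GNS representation of $\omega_q$. Kadison's theorem provides a unitary $U\in\caA$ with $U\Omega=\Omega'$, and the two states share a sector. The gauge group multiplies $c_0\Omega$ by $\ep{-\iu\phi}$, so $\nu=1$ in \eqref{eq:charge}. This proves \eqref{eq:one}.\footnote{Ref.~\cite{BST} asks that $\phi\mapsto\rho_\phi(U)$ be norm differentiable. We do not need this, but it can be arranged. Take a self-adjoint $H\in\caA$ exchanging the orthogonal vectors $\Omega$ and $\Omega'$. The smooth element $H'=\pi^{-1}\int_0^{2\pi}\cos\phi\,\rho_\phi(H)\,\dd\phi$ also exchanges them, and $U=-\iu\,\ep{\iu\pi H'/2}$ will do.}

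The integers $k$ for which $\omega_q\circ\tau^k$ is in the sector of $\omega_q$ form a subgroup of $\bbZ$, and we have just seen that it contains $q$. By \eqref{eq:add} and \eqref{eq:inv}, $I(k)=\ind(\omega_q,\omega_q\circ\tau^k)$ is a homomorphism from this subgroup to $\bbZ$. For every $k$ in it,
\[
k=k\,I(q)=I(kq)=q\,I(k),
\]
so $q$ divides $k$.
\end{proof}

The last step is a form of the familiar principle that a fractional density forces a longer period; compare Refs.~\cite{TaoWu,AGL,BBDF}. The sectors and the index are now determined. It remains to check that the charges $Q_L$ give the same number, for which we use the renewal picture of Ref.~\cite{JLS}.

\begin{proof}[Proof of \eqref{eq:count}]
Regard the commuting $n_j$ as random variables in the state $\omega_q$. Call $M\geq0$ a \emph{renewal} if $D_M=0$, with $D_0=0$. By Lemmas~\ref{lem:cut} and~\ref{lem:bound}, its probability is $u_M=\omega_q(P_M)\geq1/K$, with $u_0=1$. Let $N\to\infty$ in Lemma~\ref{lem:cut}. Given a renewal at $M$, the orbitals below $qM$ carry the particle number and momentum of $\Psi_M$, and $(n_{qM+j})_{j\geq0}$ has the original law of $(n_j)_{j\geq0}$. In particular, $D_{M+b}$ equals $D_b$ of this shifted sequence.

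Let $T\leq\infty$ be the first positive renewal, and put $g(y)=\bbE[n_y\mathbf 1_{y<qT}]$. Decomposing according to the last renewal up to $M$, or up to $j/q$, gives
\begin{align}
1&=\sum_{b=0}^{M}u_{M-b}\,\bbP(T>b),\label{eq:last1}\\
\omega_q(n_j)&=\sum_{0\leq a\leq j/q}u_a\,g(j-qa).\label{eq:last2}
\end{align}
By \eqref{eq:last1}, $\bbE T\leq K$. Since exactly $T$ particles lie below $qT$, we have $\sum_yg(y)=\bbE T$.

The probability that $1$ and $M$ are both renewals is $u_1u_{M-1}$. By \eqref{eq:keyomega} it also equals $\omega_q(P_1P_M)=\av{P_1}_Mu_M$. As $\av{P_1}_M\to u_1$, we get $u_{M-1}/u_M\to1$. Divide \eqref{eq:last1} by $u_M$. All the ratios $u_{M-b}/u_M$ are at most $K$, so dominated convergence gives $u_M\to1/\bbE T$.

Negative orbitals are empty, so the difference in \eqref{eq:count} telescopes. By \eqref{eq:last2} it equals
\[
\sum_{j=L-q+1}^{L}\omega_q(n_j)=\sum_{y=0}^{L}u_{\lfloor(L-y)/q\rfloor}\,g(y).
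\]
By dominated convergence, this tends to $\bbE T/\bbE T=1$.
\end{proof}

\paragraph{Discussion.}
The period $q$ of the Laughlin pump and its unit charge per cycle follow from the factorization \eqref{eq:split} and the finiteness of one Gaussian expectation. The radius enters only through the constant $K$, whose size plays no role. This answers, for Laughlin states, the question in Ref.~\cite{BSSW} of going beyond thin cylinders.

The argument gives no decay rate for correlations, which Ref.~\cite{SW} provides for large $\gamma$. Our constant $K$ diverges as $\gamma\to0$, so the theorems concern each fixed radius and make no claim about the limit of infinite radius.

\medskip
\noindent\textit{Data availability}---This work involves no data.

\end{document}
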